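\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\operatorname{len}}

\begin{document}
\title{Largest holes of the first-passage percolation ball\\ in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large is the largest hole in the ball of radius $t$ of first-passage percolation on $\Z^d$?
Damron, Gold, Lam and Shen bounded its volume from below by $c\log t$ in every dimension. Assuming uniform curvature of the limit shape, they bounded it from above by a power of $\log t$ for $d=2$ only.
We treat $d\ge3$, for continuous weights with an exponential moment.
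We prove that the volume is at least $c(\log t)^d$ for all large $t$, with no assumption on the limit shape.
If the weights are unbounded and the limit shape satisfies a convexity condition weaker than uniform curvature, we prove the matching upper bound $C(\log t)^d$.
\end{abstract}

\section{Introduction}
First-passage percolation is one of the basic models of random growth. Each edge of $\Z^d$ carries an independent weight, and $B(t)$ is the set of vertices that can be reached from the origin along a path of total weight at most $t$. Exponential weights give the bond version of the Eden model. By the shape theorem \cite{CD,Kes}, $B(t)/t$ converges to a convex body. At finite times, however, $B(t)$ is porous near its boundary. A finite connected component of $\Z^d\setminus B(t)$ is called a hole.

We are concerned with the volume $M(t)$ of the largest hole. Damron, Gold, Lam and Shen \cite{DGLS} proved that $M(t)\ge c\log t$ for all large $t$, in every dimension. For $d=2$ they also proved $M(t)\le(\log t)^C$ under Newman's uniform curvature assumption. They point out that this proof works only in the plane, because it traps a hole between two geodesics. Their work leaves open whether holes are polylogarithmic for $d\ge3$, and what the order of $M(t)$ is. For continuous unbounded weights with an exponential moment, Theorems \ref{upper} and \ref{lower} give
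\[
c(\log t)^d\le M(t)\le C(\log t)^d\qquad\text{for all large }t\quad\text{a.s.}
\]
The lower bound is unconditional. The upper bound assumes a Dini condition on the modulus of convexity of the limit shape, which is weaker than the assumption in \cite{DGLS}.

The exponent $d$ may look too large. A wall of atypical edges around a region of diameter $n$ has probability about $\exp(-cn^{d-1})$, which suggests $M(t)\approx(\log t)^{d/(d-1)}$. It turns out that no wall is needed. A single atypical path of length $O(n)$ makes the ball close around such a region.

The difficulty in the upper bound is that for $d\ge3$ geodesics can pass around a long thin tunnel, so their straightness does not exclude such a hole. We use straightness, following Newman \cite{New}, only to show that most vertices of a very large hole would lie under a thin lid. We then remove the lid together with all its descendants in the geodesic tree. This opens the hole and leaves the rest of $B(t)$ unchanged. The places where lids were removed can be recovered from the resulting set with a bounded number of guesses each. A multi-valued map argument, of the kind familiar from pattern theorems and from the resampling in \cite{BK}, then shows that a hole has only $O(\log t)$ vertices under thin lids. The other vertices are counted scale by scale, using the lattice animal counting of \cite{CGGK}.

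For the lower bound we follow the scheme of \cite{DGLS,MRS}. We find many unexplored regions touching the ball, and show that one of them contains a prescribed pattern. The patterns used there prescribe all the weights in the region, and in \cite{DGLS} a shell of fast edges encircles a slow core. We prescribe only the weights along one spiral and leave the others typical. The spiral is borrowed from the classical pursuit problem of searching along a circle whose radius changes at constant speed.

Let us finally recall some related results on the boundary of $B(t)$. Damron, Hanson and Lam \cite{DHL} showed under a weak moment condition that the edge boundary has size of order $t^{d-1}$ for most times. Manin, Rold\'an and Schweinhart \cite{MRS} studied the Betti numbers of the Eden model and showed that every admissible local configuration appears many times on its boundary. It is proved in \cite{DGLS} that the number of holes is at least $ct^{d-1}$, and that $M(t)\le Ct\log t$ for $d=2$ without any curvature assumption. Strict convexity of the planar limit shape for exponential weights has recently been announced in \cite{OAI}.

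\section{Framework and Main Results}
Let $d\ge3$, and let $(\tau_f)$ be i.i.d.\ nonnegative weights on the nearest-neighbor edges $f$ of $\Z^d$. We write $\tau$ for a generic weight and assume throughout that
\begin{equation}\label{A}
P(\tau=0)<p_c(d),\qquad Ee^{\alpha\tau}<\infty\quad\text{for some }\alpha>0,
\end{equation}
where $p_c(d)$ is the threshold of bond percolation. The weight of a path is the sum of the weights of its edges, and $T(u,v)$ is the infimum of the weights of paths from $u$ to $v$. Set
\[
T(v)=T(0,v),\qquad B(t)=\{v\in\Z^d:T(v)\le t\}.
\]
Let $M(t)$ be the largest number of vertices in a finite component of $\Z^d\setminus B(t)$, or $0$ if there is no such component.

Under \eqref{A}, minimizing paths (geodesics) exist a.s., and $\|x\|=\lim_nET(0,nx)/n$ extends to a norm on $\R^d$. This norm is invariant under permutations and sign changes of the coordinates, and its unit ball is the limit shape; see \cite{Kes,ADH}. Multiplying the weights by a constant does not affect our results, so we assume $\|e_1\|=1$. The norm is nondecreasing in each $|x_i|$, and
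\[
|x|_\infty\le\|x\|\le|x|_1\le d|x|_\infty .
\]
The shape theorem implies that a.s.
\begin{equation}\label{shape}
\{v\in\Z^d:\|v\|\le t/2\}\subset B(t)\subset\{v\in\Z^d:\|v\|\le 2t\}\quad\text{for all large }t.
\end{equation}

Define the nondecreasing function
\[
\omega(\eps)=\sup\{\|u-v\|:\ \|u\|=\|v\|=1,\ \|u+v\|\ge2-\eps\}.
\]
Strict convexity of the limit shape is equivalent to $\omega(0+)=0$. Our first theorem assumes a little more, namely
\begin{equation}\label{D}
\int_0^1\frac{\omega(\eps)}{\eps}\,d\eps<\infty .
\end{equation}
The uniform curvature condition of \cite{New}, as stated in \cite{DGLS}, requires constants $c,\kappa>0$ such that $1-\|z\|\ge c\min\{\|z-u\|,\|z-v\|\}^\kappa$ whenever $\|u\|=\|v\|=1$ and $z\in[u,v]$. Taking the midpoint gives $\omega(\eps)\le C\eps^{1/\kappa}$, so uniform curvature implies \eqref{D}.

\begin{thm}\label{upper}
Assume \eqref{A} and \eqref{D}, and suppose that $\tau$ is unbounded. Then there is $C<\infty$ such that a.s.
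\[
M(t)\le C(\log t)^d\quad\text{for all large }t.
\]
\end{thm}

For the second theorem, let $a$ be the minimum of the support of $\tau$. We assume that
\begin{equation}\label{U}
\|x\|>a|x|_1\quad\text{for all }x\ne0 .
\end{equation}
This is automatic if $a=0$. If $a>0$, it holds whenever $P(\tau=a)$ is less than the threshold of oriented bond percolation on $\Z^d$, by \cite[Lemma 5.5]{BK}. In particular it holds for all continuous distributions.

\begin{thm}\label{lower}
Assume \eqref{A} and \eqref{U}. Then there is $c>0$ such that a.s., for all large $t$, some hole of $B(t)$ contains a lattice cube of side at least $c\log t$. In particular $M(t)\ge(c\log t)^d$ for all large $t$.
\end{thm}

Theorem \ref{lower} improves the bound $c\log t$ of \cite{DGLS} under \eqref{A} and \eqref{U}. It applies unconditionally to the bond Eden model. Together, the two theorems give the following.

\begin{cor}
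Suppose that $\tau$ is continuous, unbounded and has an exponential moment, and that the limit shape satisfies \eqref{D}, for instance that it is uniformly curved. Then a.s.
\[
0<\liminf_{t\to\infty}\frac{M(t)}{(\log t)^d}\le\limsup_{t\to\infty}\frac{M(t)}{(\log t)^d}<\infty .
\]
\end{cor}

\begin{rem}
We do not verify \eqref{D} for any distribution. Theorem \ref{upper} is conditional on it, just as the planar bound of \cite{DGLS} is conditional on uniform curvature. Our proof of Theorem \ref{upper} also does not cover bounded weights.
\end{rem}

We write $\Lambda(x,r)=\{v\in\Z^d:|v-x|_\infty\le r\}$ and $\hat x=x/\|x\|$. A dyadic number is a nonnegative integer power of $2$. The letters $c,C$ denote positive constants that depend only on $d$ and the law of $\tau$, and may change from line to line.

We use two known estimates, both valid under \eqref{A}. Talagrand's inequality (\cite[Section 8.3]{Tal}; see also \cite[Chapter 3]{ADH}) states that for $x\neq0$
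\begin{equation}\label{tal}
P(|T(x)-ET(x)|\ge h)\le Ce^{-ch^2/|x|_1},\qquad 0\le h\le c|x|_1 .
\end{equation}
Alexander's theorem \cite{Ale} states that
\begin{equation}\label{ale}
\|x\|\le ET(x)\le\|x\|+C|x|_1^{1/2}\log|x|_1,\qquad |x|_1\ge2 .
\end{equation}
We need them in the following form. Put $\Delta=4d+4$.

\begin{lem}\label{conc}
There are $c_0>0$ and $\rho_0$ such that, for $\rho\ge\rho_0$ and $\rho^{-1/3}\le\eps\le1$,
\[
P\Big(\max_{u,v\in\Lambda(0,\Delta\rho)}\big|T(u,v)-\|u-v\|\big|>\eps\rho\Big)\le e^{-c_0\eps^2\rho}.
\]
\end{lem}
\begin{proof}
Fix $u,v$ and put $h=\eps\rho\ge\rho^{2/3}$. Let $c'>0$ be small. If $|u-v|_1\le c'h$, then $\|u-v\|\le h$, and the weight of a fixed path with $|u-v|_1$ edges exceeds $h$ with probability at most $e^{-ch}$. If $|u-v|_1>c'h$, the error in \eqref{ale} is at most $h/2$ for large $\rho$. Then \eqref{tal}, applied with a small multiple of $h$, gives the bound $Ce^{-ch^2/\rho}$. There are at most $C\rho^{2d}$ pairs, and this factor is absorbed because $\eps^2\rho\ge\rho^{1/3}$.
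\end{proof}

\section{The upper bound: Theorem \ref{upper}}
\subsection{Reduction of Theorem \ref{upper} to key lemmas}
We treat all times $t\in[R,2R]$ together, where $R$ is a large dyadic number. Put $\ell=\log R$. We use a small constant $\eta\in(0,1/100)$, chosen in Section \ref{prep}, and a large dyadic constant $K\ge\max\{\rho_0,\eta^{-3}\}$, chosen in Section \ref{secirr}. Neither depends on $R$. For dyadic $\rho\ge K$ set
\[
\eps_\rho=\eta\max\Big\{\frac K\rho,\ \min\Big\{\frac\rho\ell,\frac\ell\rho\Big\}\Big\}^{1/4},
\qquad \lambda_\rho=\eps_\rho^2\rho .
\]
Note that $\rho^{-1/3}\le\eps_\rho\le\eta$.

A $\rho$-cube is a set $Q=(\rho i+[0,\rho)^d)\cap\Z^d$ with index $i\in\Z^d$. Put $Q'=\Lambda(\rho i,2\rho)$ and $Q''=\Lambda(\rho i,\Delta\rho)$. We call $Q$ \emph{sound} if
\begin{itemize}
\item[(i)] for all $u,v\in Q''$, every path in $Q''$ from $u$ to $v$ has weight at least $\|u-v\|-\eps_\rho\rho$;
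\item[(ii)] any $u,v\in Q'$ are joined by a path in $Q''$ of weight at most $\|u-v\|+\eps_\rho\rho$.
\end{itemize}
Otherwise $Q$ is \emph{faulty}. This depends only on the weights inside $Q''$.

Suppose that $|T(u,v)-\|u-v\||\le\eps_\rho\rho$ for all $u,v\in Q''$. Then (i) holds. Moreover, a geodesic between points of $Q'$ has weight less than $(4d+1)\rho$, so it cannot reach the boundary of $Q''$. Thus (ii) holds as well, and Lemma \ref{conc} gives
\begin{equation}\label{faulty}
P(Q\text{ is faulty})\le e^{-c_0\lambda_\rho}.
\end{equation}

A vertex $y$ is \emph{regular} if, for every dyadic $\rho\ge K$, the $\rho$-cube containing $y$ is sound. By (i), a path from $Q'$ that leaves a sound cube's box $Q''$ has weight at least $(4d+1)\rho$, which exceeds the $\|\cdot\|$-diameter of $Q'$. Hence every regular $y$ satisfies
\begin{equation}\label{reg}
\big|T(u,v)-\|u-v\|\big|\le\eps_\rho\rho\qquad\text{for all dyadic }\rho\ge K\text{ and }u,v\in\Lambda(y,\rho).
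\end{equation}
The first key lemma says that large connected sets have many regular vertices.

\begin{lem}\label{irr}
There is $C_1$ such that, for large $R$, the following holds with probability at least $1-R^{-1}$. Every connected set $H\subset\Lambda(0,4R)$ has at most $\sharp H/2+C_1\ell^d$ vertices that are not regular.
\end{lem}

The second key lemma says that holes have few regular vertices. Fix $x,w\in\Lambda(0,4R)$ with $\|x\|\ge R/2$. Choose $e\in\{\pm e_1,\dots,\pm e_d\}$ with $x\cdot e=|x|_\infty$, and put
\[
W=\Lambda(x,\sqrt R),\qquad \sigma=T(w),\qquad V=\Z^d\setminus B(\sigma).
\]
A vertex $z$ is \emph{exposed in} a set $U\subset\Z^d$ if $z+ne\in U$ for all integers $n\ge0$. Let $\mathcal A_N(x,w)$ be the event that
\begin{itemize}
\item $x\in V$, and the component $H$ of $x$ in $V\cap W$ has no vertex exposed in $V$;
\item $H\cap\Lambda(x,\sqrt R/2)$ contains $N$ regular vertices whose $|\cdot|_\infty$-distances from one another exceed $6K$ and from $w$ exceed $3K$.
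\end{itemize}

\begin{lem}\label{prune}
There is an integer $C_2$ such that, for large $R$, all $x,w$ as above and all integers $k\ge1$,
\[
P(\mathcal A_{C_2k}(x,w))\le e^{-k}.
\]
\end{lem}

\begin{proof}[Deduction of Theorem \ref{upper} from Lemmas \ref{irr} and \ref{prune}]
Take $k=\lceil(2d+2)\ell\rceil$. There are at most $(9R)^{2d}$ pairs $(x,w)$. By the Borel--Cantelli lemma, a.s.\ for all large dyadic $R$, the conclusion of Lemma \ref{irr} holds and none of the events $\mathcal A_{C_2k}(x,w)$ occurs. We may also assume that \eqref{shape} holds for $t\ge R$.

Let $t\in[R,2R]$, and let $w$ maximize $T$ over $B(t)$. Then $B(t)=B(T(w))$. By \eqref{shape}, $B(t)$ and hence all its holes lie in $\Lambda(0,4R)$, and every vertex of a hole has norm greater than $R/2$.

Suppose that a hole has at least $n_0=\lceil(2C_1+2)\ell^d\rceil$ vertices. Choose a connected subset $H_0$ of it with exactly $n_0$ vertices, and a vertex $x\in H_0$. For large $R$ we have $H_0\subset\Lambda(x,\sqrt R/2)$. The component of $x$ in $V\cap W$ contains $H_0$. It lies in the hole, so it has no exposed vertex. By Lemma \ref{irr}, $H_0$ has at least $\ell^d$ regular vertices. Among them we can select greedily at least $(\ell^d-(7K)^d)/(13K)^d\ge C_2k$ with the required separation. Thus $\mathcal A_{C_2k}(x,w)$ occurs, a contradiction. Hence $M(t)<n_0$.
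\end{proof}

\subsection{Preparations for the proof of the key lemmas}\label{prep}
The following deterministic lemma is the only place where \eqref{D} is used. Put $\beta=1/(2d)$.

\begin{lem}\label{mono}
If $\eta$ is small enough, the following holds for all $K$ and $R$. Let $y$ be regular, let $e\in\{\pm e_1,\dots,\pm e_d\}$, and let $n\ge K$ be an integer. If $u\in\Z^d$ satisfies $u\cdot e\ge\beta\|u\|$ and $\|u-y\|\le2n$, then
\[
T(u+ne)>T(u).
\]
\end{lem}
\begin{proof}
Put $u'=u+ne$ and $A=2/\beta=4d$. Then $u'\cdot e\ge\beta\|u'\|$ and $\|u'-y\|\le3n$. Fix a geodesic between $0$ and $u'$. We first show that it has a vertex $p$ with
\begin{equation}\label{pp}
\|u'-p\|\le3An,\qquad (u-p)\cdot e\ge0 .
\end{equation}
If $\|u'\|\le2An$, take $p=0$. Otherwise put $r_j=2^{-j}\|u'\|$, and choose $J\ge1$ with $An\le r_J<2An$. Let $p_0=0$. For $1\le j\le J$, let $p_j$ be the first vertex of the geodesic, traced from $u'$, with $\|u'-p_j\|\ge r_j$. Then $v_j=u'-p_j$ satisfies $r_j\le\|v_j\|\le r_j+1$.

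Fix $0\le j<J$, and let $\rho_j$ be the dyadic number in $[2r_j,4r_j)$. The vertices $u',p_{j+1},p_j$ lie on the geodesic in this order, and all belong to $\Lambda(y,\rho_j)$. Write $g=v_{j+1}$ and $h=v_j-v_{j+1}$. By \eqref{reg},
\[
\|g\|+\|h\|\le\|g+h\|+12\eps_{\rho_j}r_j .
\]
Let $m=\min\{\|g\|,\|h\|\}$, so that $m\ge r_j/4$. Writing
\[
g+h=m(\hat g+\hat h)+(\|g\|-m)\hat g+(\|h\|-m)\hat h,
\]
we get $\|g+h\|\le\|g\|+\|h\|-m(2-\|\hat g+\hat h\|)$. Therefore $\|\hat g-\hat h\|\le\omega(48\eps_{\rho_j})$.

We apply the inequality $\|\hat z-\hat z'\|\le2\|z-z'\|/\|z'\|$ to $z=g+h$ and $z'=(\|g\|+\|h\|)\hat g$. It gives $\|\hat v_j-\hat v_{j+1}\|\le2\omega(48\eps_{\rho_j})$. The numbers $\rho_j$ are distinct and at least $K$. Hence, by the definition of $\eps_\rho$,
\[
\|\hat v_J-\hat v_0\|\le2\sum_{\rho\ge K\text{ dyadic}}\omega(48\eps_\rho)\le6\sum_{i\ge0}\omega\big(48\eta2^{-i/4}\big).
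\]
By \eqref{D}, the right side tends to $0$ with $\eta$. Choose $\eta$ so that it is at most $\beta/2$. Since $v_0=u'$, we obtain $v_J\cdot e\ge(\beta/2)An=n$. Thus $p=p_J$ satisfies \eqref{pp}.

Now write $u-p=v+se$ with $v\cdot e=0$ and $s\ge0$. The function $\phi(r)=\|v+re\|$ is even and convex. Hence
\[
\phi(s+n)-\phi(s)\ge\phi(n)-\phi(0),\qquad n\le\phi(n)\le\phi(s+n)\le3An .
\]
Choose $b>0$ with $\omega(b)<2/(3A)$. The unit vectors $(v\pm ne)/\phi(n)$ are at distance at least $2/(3A)$ from each other. So the norm $2\phi(0)/\phi(n)$ of their sum is less than $2-b$. It follows that
\[
\|u'-p\|-\|u-p\|\ge\phi(n)-\phi(0)\ge bn/2 .
\]
Finally, $u,u',p$ lie in $\Lambda(y,\rho)$ for the dyadic $\rho\in[4An,8An)$. Since $p$ is on a geodesic from $0$ to $u'$, \eqref{reg} gives
\[
T(u')-T(u)\ge T(p,u')-T(p,u)\ge(b/2-16A\eta)n .
\]
This is positive if $\eta<b/(32A)$.
\end{proof}

From now on $\eta$ is fixed so that Lemma \ref{mono} holds.

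\subsection{Proof of Lemma \ref{irr}}\label{secirr}
All sums over $\rho$ in this proof are over dyadic $\rho\ge K$.

For $\rho\ge\ell$ we have $\lambda_\rho\ge\eta^2(\ell\rho)^{1/2}$. Choose $C_3\ge1$ large. By \eqref{faulty}, the probability that $\Lambda(0,4R)$ meets a faulty $\rho$-cube for some $\rho>C_3\ell$ is at most
\begin{equation}\label{big}
\sum_{\rho>C_3\ell}(9R)^d\exp\big(-c_0\eta^2(\ell\rho)^{1/2}\big)\le R^{-2}.
\end{equation}

Next fix $\rho\le C_3\ell$. Cubes whose indices are congruent modulo $2\Delta+1$ have disjoint boxes $Q''$. Hence any $m$ given $\rho$-cubes are all faulty with probability at most $e^{-2c_1\lambda_\rho m}$, where $c_1=c_0/(2(2\Delta+1)^d)$.

Suppose that a connected set $H\subset\Lambda(0,4R)$ with $n$ vertices meets exactly $m\ge1$ faulty $\rho$-cubes. Choose one vertex of $H$ in each. List these vertices as $v_1,\dots,v_m$, in the order in which a depth-first tour of a spanning tree of $H$ first visits them. Then $\sum_i|v_{i+1}-v_i|_1\le2n$. As $m\le n$, the number of such sequences is at most
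\[
(9R)^d\,2^{dm}\binom{2n+dm}{dm}\le(9R)^d(17n/m)^{dm}.
\]
If $m\ge17ne^{-c_1\lambda_\rho/d}$ and $m\ge(3d+3)\ell/(c_1\lambda_\rho)$, then the probability that such an $H$ exists is at most
\[
(9R)^de^{-c_1\lambda_\rho m}\le9^dR^{-2d-3}.
\]
We sum this over $n,m\le(9R)^d$ and $\rho\le C_3\ell$, and add \eqref{big}. For large $R$, we find that with probability at least $1-R^{-1}$, every connected $H\subset\Lambda(0,4R)$ has at most
\begin{equation}\label{count}
\sharp H\sum_{\rho}17\rho^de^{-c_1\lambda_\rho/d}+C\sum_{\rho\le C_3\ell}\frac{\rho^d\ell}{\lambda_\rho}
\end{equation}
vertices that are not regular.

Since $\lambda_\rho\ge\eta^2\rho^{1/2}$ and $c_1$ does not depend on $K$, we can fix $K$ so large that the first sum in \eqref{count} is at most $1/2$ for every $R$. For $\rho\le C_3\ell$ we also have $\lambda_\rho\ge\eta^2C_3^{-1}\rho^{3/2}\ell^{-1/2}$. So the second sum is at most
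\[
C\ell^{3/2}\sum_{\rho\le C_3\ell}\rho^{d-3/2}\le C\ell^d .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{prune}}
Write $N=C_2k$ and $\mathcal A=\mathcal A_N(x,w)$, where $C_2$ is chosen at the end. Take $R$ so large that $3K\le\sqrt R/2$, $0\notin W$, and $u\cdot e\ge\beta\|u\|$ for all $u\in W$.

Fix a geodesic tree rooted at $0$ by a measurable rule. For instance, use geodesics with the fewest edges and choose parents lexicographically. On $\mathcal A$, choose by a deterministic rule a set $Y$ of $N$ regular vertices as in the definition of $\mathcal A$. Steps 1--3 are deterministic statements on $\mathcal A$.

\medskip\noindent
\emph{Step 1: lids.} For $y\in Y$ define
\begin{align*}
L_y&=\{y+ne:n\ge1\}\cap B(\sigma),\\
S_y&=\{v\in B(\sigma):\text{the tree path from $0$ to $v$ meets }L_y\}.
\end{align*}
The set $L_y\subset S_y$ is nonempty, because $y$ is not exposed in $V$. Since $T(y)>\sigma$, Lemma \ref{mono} with $u=y$ shows that $L_y\subset\{y+ne:1\le n<K\}$. We claim that
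\begin{equation}\label{small}
S_y\subset\Lambda(y,3K).
\end{equation}
Let $v\in S_y$, and let $q\in L_y$ lie on its tree path. By \eqref{reg} with $\rho=4K$,
\[
T(q,v)=T(v)-T(q)<T(y)-T(q)\le T(q,y)\le K+4\eta K .
\]
Suppose that the tree path from $q$ to $v$ leaves $\Lambda(y,3K)$, and let $v'$ be its first vertex outside. Then $T(q,v)\ge T(q,v')\ge2K-4\eta K$, a contradiction. This proves \eqref{small}.

Consequently the sets $S_y$, $y\in Y$, are pairwise disjoint subsets of $W\setminus V$. Each has at most $s_0=(7K)^d$ vertices, and none contains $0$ or $w$. Put $t_0=(4d+1)K$. If $u$ is adjacent to $S_y$, then $u\in\Lambda(y,4K)$, and \eqref{reg} gives
\begin{equation}\label{young}
T(u)\ge T(y)-T(y,u)>\sigma-t_0 .
\end{equation}
For $I\subset Y$ write $S_I=\bigcup_{y\in I}S_y$. For $S\subset\Z^d$, let $\mathcal E(S)$ be the set of edges with at least one endpoint in $S$.

\medskip\noindent
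\emph{Step 2: removing lids.} Let $\tilde\tau$ be any weights that agree with $\tau$ outside $\mathcal E(S_I)$ and exceed $t_0$ on $\mathcal E(S_I)$. Define $\tilde T$, $\tilde\sigma=\tilde T(w)$ and $\tilde V$ from these weights. We claim that
\begin{equation}\label{newV}
\tilde V=V\cup S_I .
\end{equation}
A path from $0$ that avoids $S_I$ has the same weight in both configurations. A path from $0$ that meets $S_I$ first enters it from a vertex $u$ satisfying \eqref{young}. Its weight up to $u$ is unchanged, and its next edge has new weight greater than $t_0$. So its new weight exceeds $\sigma$.

On the other hand, the tree path to any $v\in B(\sigma)\setminus S_I$ avoids $S_I$, by the definition of the sets $S_y$. Hence $\tilde T=T$ on $B(\sigma)\setminus S_I$, and $\tilde T>\sigma$ elsewhere. Since $w\in B(\sigma)\setminus S_I$, we have $\tilde\sigma=\sigma$, and \eqref{newV} follows.

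\medskip\noindent
\emph{Step 3: recovering the lids.} For $U\subset\Z^d$, consider a shortest path in $U\cap W$ from $x$ to a vertex exposed in $U$. If there is one, let $z(U)$ be its endpoint, with ties broken by a fixed rule. Put $r_0=s_0+(3d+6)K$. We claim that if $\emptyset\ne I\subset Y$, then $z=z(V\cup S_I)$ is defined and
\begin{equation}\label{find}
S_y\subset\Lambda(z,r_0)\quad\text{for some }y\in I .
\end{equation}
Each $y\in I$ belongs to $H$ and is exposed in $V\cup S_I$, so $z$ is defined. There are two cases.

Suppose first that the shortest path visits a vertex $v\in S_y$, with $y\in I$. The tree path from $v$ back to $L_y$ stays in $S_y$ and has fewer than $s_0$ edges. It ends at a vertex exposed in $V\cup S_I$. By minimality, the shortest path ends at most $s_0$ steps after $v$. Together with \eqref{small}, this gives \eqref{find}.

Suppose next that the shortest path avoids $S_I$. Then $z\in H$, so $z$ is not exposed in $V$. Hence $z+ne\in S_y$ for some $n\ge1$ and $y\in I$. If $n\ge3dK$, then $\|z-y\|\le n+3dK\le2n$. Lemma \ref{mono} then gives $T(z+ne)>T(z)>\sigma$, contradicting $S_y\subset B(\sigma)$. So $n<3dK$, and \eqref{find} follows again.

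We now define families of finite sets recursively. Let $\mathcal D_0(U)=\{\emptyset\}$ and
\[
\mathcal D_j(U)=\big\{F\cup F':F\subset\Lambda(z(U),r_0),\ F'\in\mathcal D_{j-1}(U\setminus F)\big\},\qquad j\ge1,
\]
with $\mathcal D_j(U)=\emptyset$ if $z(U)$ is not defined. For every $U$,
\begin{equation}\label{few}
\sharp\mathcal D_j(U)\le b_0^j,\qquad b_0=2^{(2r_0+1)^d}.
\end{equation}
Taking $F=S_y$ with $y$ as in \eqref{find}, we see by induction on $\sharp I$ that
\begin{equation}\label{decode}
S_I\in\mathcal D_{\sharp I}(V\cup S_I).
\end{equation}

\medskip\noindent
\emph{Step 4: counting.} For a deterministic finite set $S$, let $\mathcal A^S$ be the event that $\mathcal A$ occurs and $S=S_I$ for some $I\subset Y$ with $\sharp I=k$. Distinct sets $I$ give distinct sets $S_I$, so
\[
\sum_SP(\mathcal A^S)=\binom NkP(\mathcal A).
\]
If $\mathcal A^S$ is nonempty, then $\sharp\mathcal E(S)\le2ds_0k$. Resample the weights on $\mathcal E(S)$ independently. The new configuration has the original law. Suppose that the old configuration is in $\mathcal A^S$ and that all the resampled weights exceed $t_0$. Then $S\in\mathcal D_k(\tilde V)$, by \eqref{newV} and \eqref{decode}. Put $p=P(\tau>t_0)$, which is positive because $\tau$ is unbounded. We obtain
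\[
P(S\in\mathcal D_k(V))\ge p^{2ds_0k}P(\mathcal A^S).
\]
Summing over $S$ and using \eqref{few} gives
\[
C_2^k\,p^{2ds_0k}P(\mathcal A)\le\binom Nkp^{2ds_0k}P(\mathcal A)\le E\,\sharp\mathcal D_k(V)\le b_0^k .
\]
The lemma follows with any integer $C_2\ge3b_0p^{-2ds_0}$. \qed

\section{The lower bound: Theorem \ref{lower}}
\subsection{Reduction of Theorem \ref{lower} to a key lemma}
In this section we assume only \eqref{A} and \eqref{U}. For $n>0$ let $D_n=\{v\in\Z^d:\|v\|\le n\}$. Let $\partial D_n$ be the set of vertices of $D_n$ with a neighbor outside $D_n$. Such vertices have norm in $(n-1,n]$. Let $T_n(u,v)$ be the least weight of a path from $u$ to $v$ inside $D_n$.

\begin{lem}\label{pattern}
There are $r\in(0,1/2]$ and $C_4$ such that, for all large integers $n$ and all $y\in\partial D_n$, the following two inequalities hold together with probability at least $e^{-C_4n}$:
\begin{align}
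T_n(u,v)&\ge(1-0.3r)n&&\text{for all }u\in\partial D_n,\ v\in D_{rn/4},\label{P1}\\
T_n(y,v)&\le(1-0.8r)n&&\text{for all }v\in\partial D_{rn}.\label{P2}
\end{align}
\end{lem}

\begin{proof}[Deduction of Theorem \ref{lower} from Lemma \ref{pattern}]
Let $s$ be a large integer, and put $n=n(s)=\lfloor(\log s)/(4C_4)\rfloor$. Call $z\in\Z^d$ a \emph{seat} if $z+D_n$ is disjoint from $B(s)$, and some $y\in z+\partial D_n$ is joined to $B(s)$ by an edge of weight at most $rn/10$. We first show that a.s., for all large $s$,
\begin{equation}\label{seats}
\text{there are at least $\sqrt s$ seats $z$ whose sets $z+D_n$ are pairwise disjoint.}
\end{equation}

Let $Z$ be the set of $z$ such that $z+D_n$ meets $B(s)$. Consider the component of the origin in the intersection of $Z$ with the plane $\Z^2\times\{0\}^{d-2}$. Let $\mathcal C$ be its outer vertex boundary in that plane. The set $\mathcal C$ is $*$-connected, that is, connected when vertices at $|\cdot|_\infty$-distance $1$ are declared adjacent; see \cite{Tim}. By \eqref{shape}, it lies in $\Lambda(0,3s)$ and has $|\cdot|_\infty$-diameter at least $s$.

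Each $z\in\mathcal C$ lies outside $Z$ and has a neighbor $z'\in Z$. Take $x\in B(s)\cap(z'+D_n)$. Its neighbor $y=x+z-z'$ belongs to $z+\partial D_n$. So $z$ is a seat unless $\Lambda(z,n+1)$ contains an edge of weight greater than $rn/10$.

Tile $\Z^d$ by cubes of side $n$. Call a cube heavy if some edge with both endpoints within $|\cdot|_\infty$-distance $2n$ of it has weight greater than $rn/10$. By \eqref{A}, the probability $q_n$ that a cube is heavy tends to $0$. Cubes with indices congruent modulo $5$ are heavy independently. Put $k=\lfloor s/(2n)\rfloor$. Consider self-avoiding $*$-paths of $k$ cubes whose first cube meets $\Lambda(0,3s)$. The probability that one of them has at least $k/2$ heavy cubes is at most
\[
(7s)^d\,3^{dk}\,2^k\,q_n^{k/(2\cdot5^d)}\le e^{-k}
\]
for large $s$, and this is summable in $s$. The cubes that meet $\mathcal C$ contain such a path. Hence a.s., for large $s$, at least $k/2$ cubes contain a seat. Keeping one residue class of indices modulo $5$ gives \eqref{seats}.

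The event $\{B(s)=B\}$ depends only on the edges with an endpoint in $B$. Condition on $B(s)$ and on the weights of these edges. This determines the seats, and the other weights are still i.i.d. If \eqref{seats} holds, choose $\lceil\sqrt s\rceil$ seats as there, and a vertex $y$ for each. Call a chosen seat $z$ successful if \eqref{P1} and \eqref{P2}, translated by $z$, hold with its vertex $y$. The chosen seats are successful independently, each with probability at least $e^{-C_4n}\ge s^{-1/4}$. So all of them fail with probability at most $\exp(-s^{1/4})$. By the Borel--Cantelli lemma, a.s.\ there is a successful seat $z$ for every large $s$.

For such a seat we have $T(y)\le s+rn/10$. Thus \eqref{P2} gives
\[
T(v)\le s+(1-0.7r)n\qquad\text{for }v\in z+\partial D_{rn}.
\]
A path from $0$ to $z+D_{rn/4}$ enters $z+D_n$ for the last time at a vertex of $z+\partial D_n$, and that vertex is outside $B(s)$. Thus \eqref{P1} gives
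\[
T(v)>s+(1-0.3r)n\qquad\text{for }v\in z+D_{rn/4}.
\]
Hence the cube $\Lambda(z,rn/(4d))\subset z+D_{rn/4}$ lies in a hole of $B(t)$ for every
\[
t\in[\,s+(1-0.7r)n,\ s+(1-0.3r)n\,].
\]
For large $s$, the left endpoints of these intervals increase by at most $2$ when $s$ increases by $1$, and their lengths tend to infinity. So the intervals cover all large $t$. On each of them $n\ge c\log t$, which proves the theorem.
\end{proof}

\subsection{Preparations for the proof of Lemma \ref{pattern}}
Let $\Sigma=\{x\in\R^d:\|x\|=1\}$. For a Lipschitz curve $\psi$, write $\len\psi[s,s']$ for the $|\cdot|_1$-length of its restriction to $[s,s']$.

We construct a curve that passes near every direction. A particle running along it at the minimal cost $a$ per unit length approaches the origin exactly as fast as ordinary growth does. So the curve helps the growth to go around the origin, but not to reach it.

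\begin{lem}\label{spiral}
There is $r\in(0,1/2]$ such that, for each $\xi\in\Sigma$, there is a Lipschitz curve $\psi:[0,1]\to\R^d$ with $\psi(0)=\xi$ and the following properties.
\begin{itemize}
\item[(a)] $\|\psi(s)\|=1-a\len\psi[0,s]$ and $\|\psi(s)\|\ge2r$ for all $s$.
\item[(b)] For each $\zeta\in\Sigma$ there is $s$ with $\|\hat\psi(s)-\zeta\|\le1/10$.
\end{itemize}
\end{lem}
\begin{proof}
The set $\Sigma$ is bi-Lipschitz equivalent to the Euclidean sphere. So there is a Lipschitz curve $\varphi:[0,1]\to\Sigma$ that starts at $\xi$, visits every point of a fixed finite $1/10$-net, and has $\len\varphi[0,1]\le C$ uniformly in $\xi$.

By \eqref{U} and compactness, $\theta=\max_{\zeta\in\Sigma}a|\zeta|_1$ is less than $1$. For almost every $s$, the map $\kappa\mapsto a|\varphi'(s)-\kappa\varphi(s)|_1$ is a contraction of $[0,\infty)$ with constant $\theta$. Its fixed point $\kappa(s)$ is measurable in $s$ and is at most $a|\varphi'(s)|_1/(1-\theta)$. Put
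\[
\psi(s)=\exp\Big(-\int_0^s\kappa\Big)\varphi(s).
\]
Then $\hat\psi=\varphi$, which gives (b). For almost every $s$,
\[
a|\psi'(s)|_1=\kappa(s)\|\psi(s)\|=-\frac{d}{ds}\|\psi(s)\| .
\]
This gives (a), with $2r=\exp(-aC/(1-\theta))$.
\end{proof}

\subsection{Proof of Lemma \ref{pattern}}
Take $r$ from Lemma \ref{spiral} and put $\gamma=r/(1000d)$. Note that $a<\|e_1\|=1$. Fix a finite $\gamma$-net of $\Sigma$, and a curve from Lemma \ref{spiral} for each of its points. Given $y$, choose a point $\xi$ of the net with $\|\hat y-\xi\|\le\gamma$, and let $\psi$ be its curve. Only finitely many curves occur, so all error terms below are uniform in $y$.

\medskip\noindent
\emph{Step 1: a lattice path along the spiral.} Choose a partition $0=s_0<\dots<s_m=1$, independent of $n$, such that the numbers
\[
\delta_i=\len\psi[s_{i-1},s_i]-|\psi(s_i)-\psi(s_{i-1})|_1
\]
have sum at most $\gamma$. This is possible because length is the supremum of the lengths of inscribed polygons. For $s_{i-1}\le s\le s'\le s_i$, the triangle inequality gives $\len\psi[s,s']\le|\psi(s)-\psi(s')|_1+\delta_i$. Put $h=(1-\gamma)n\psi$. By (a),
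\begin{equation}\label{neutral}
\big|\|h(s)\|-\|h(s')\|\big|\le a|h(s)-h(s')|_1+n\delta_i,\qquad s,s'\in[s_{i-1},s_i].
\end{equation}

Round $h(s)$ to a nearest lattice point at each $s_i$ and at each multiple of $n^{-1/2}$ in $[0,1]$. Join consecutive points by shortest lattice paths. We obtain a lattice path made of consecutive parts $\Gamma_1,\dots,\Gamma_m$, where $\Gamma_i$ stays within $O(\sqrt n)$ of $h([s_{i-1},s_i])$. For each $s$, this path reaches a vertex $y_s$ within $O(\sqrt n)$ of $h(s)$ after at most $\len h[0,s]+O(\sqrt n)$ steps. For large $n$ it lies in $D_n$.

Its starting point $y_0$ satisfies $|y-y_0|_1\le3d\gamma n$. Join $y$ to $y_0$ by a shortest lattice path $\Gamma_0$ that first makes all the steps decreasing the absolute value of a coordinate. Each vertex of $\Gamma_0$ is dominated coordinatewise in absolute value by $y$ or by $y_0$. Hence $\Gamma_0\subset D_n$.

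The concatenation $\Gamma$ of $\Gamma_0,\dots,\Gamma_m$ has at most $C_5n$ steps, for a constant $C_5$. Put $\delta_0=3d\gamma$. By \eqref{neutral} and the length of $\Gamma_0$, for $0\le i\le m$,
\begin{equation}\label{neutral2}
\big|\|x\|-\|x'\|\big|\le a|x-x'|_1+n\delta_i+O(\sqrt n),\qquad x,x'\in\Gamma_i .
\end{equation}

\medskip\noindent
\emph{Step 2: making the path fast.} Put $a'=a+\gamma/C_5$ and $p=P(\tau\le a')>0$. Define new weights $\tau'$ as follows. On each edge of $\Gamma$ whose weight exceeds $a'$, replace the weight by an independent sample of $\tau$ conditioned on $\tau\le a'$. Leave all other weights unchanged. Then $a\le\tau'_f\le\tau_f$ for every edge $f$. The law of $\tau'$ is that of $\tau$ conditioned on all edges of $\Gamma$ having weight at most $a'$. The conditioning event has probability at least $p^{C_5n}$.

By Lemma \ref{conc}, with probability at least $1/2$ the original weights satisfy
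\begin{equation}\label{typ}
\big|T(u,v)-\|u-v\|\big|\le n^{3/4}\qquad\text{for all }u,v\in\Lambda(0,2n).
\end{equation}
It suffices to show that, for large $n$, \eqref{typ} implies \eqref{P1} and \eqref{P2} for the weights $\tau'$. The probability in the lemma is then at least $p^{C_5n}/2$.

\medskip\noindent
\emph{Step 3: proof of \eqref{P1}.} Let $\pi$ be a path in $D_n$ from $u\in\partial D_n$ to $v\in D_{rn/4}$. Follow $\pi$ until it is at a vertex of some $\Gamma_i$, and from there to its last visit to that $\Gamma_i$. Then follow it until it is at a vertex of some $\Gamma_j$ not yet used, which may happen at once, and from there to its last visit to $\Gamma_j$. Continue until the end of $\pi$. This splits $\pi$ into at most one piece with both endpoints in $\Gamma_i$ for each $i$, and at most $m+2$ pieces that contain no edge of $\Gamma$.

A piece of the first kind, from $x$ to $x'$, has $\tau'$-weight at least $a|x-x'|_1$. By \eqref{neutral2}, this is at least $\|x\|-\|x'\|-n\delta_i-O(\sqrt n)$. A piece of the second kind has the same weight under $\tau$ and $\tau'$. By \eqref{typ}, this weight is at least $\|x\|-\|x'\|-n^{3/4}$. Adding up, the $\tau'$-weight of $\pi$ is at least
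\[
\|u\|-\|v\|-(3d+1)\gamma n-o(n)\ge(1-0.3r)n .
\]

\medskip\noindent
\emph{Step 4: proof of \eqref{P2}.} Let $v\in\partial D_{rn}$. By (b), choose $s$ with $\|\hat\psi(s)-\hat v\|\le1/10$. By (a) and the choice of $a'$, the part of $\Gamma$ from $y$ to $y_s$ has $\tau'$-weight at most
\begin{equation}\label{leg1}
3d\gamma n+a\len h[0,s]+\gamma n+o(n)\le n-\|h(s)\|+(3d+1)\gamma n+o(n).
\end{equation}
Since $\|h(s)\|\ge2(1-\gamma)rn\ge rn$, we also have
\begin{equation}\label{leg2}
\|h(s)-v\|\le\|h(s)\|-rn+rn/10+1 .
\end{equation}

The segment from $h(s)$ to $v$ lies in $\{\|x\|\le(1-\gamma)n\}$. Divide it into a bounded number of pieces of norm at most $\gamma n/2$, and round the division points to the lattice, starting with $y_s$. By \eqref{typ}, a $\tau$-geodesic between consecutive points has weight at most $\gamma n/2+o(n)$, while leaving $D_n$ would cost at least $\gamma n-o(n)$. So these geodesics stay in $D_n$. Their total $\tau$-weight, and hence their total $\tau'$-weight, is at most $\|h(s)-v\|+o(n)$.

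Combining this with \eqref{leg1} and \eqref{leg2}, we obtain a path in $D_n$ from $y$ to $v$ of $\tau'$-weight at most
\[
n-0.9rn+(3d+1)\gamma n+o(n)\le(1-0.8r)n .
\]
This completes the proof of Lemma \ref{pattern}, and hence of Theorem \ref{lower}. \qed

\end{document}
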